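# Power Law Correlations of Extreme Pressures as a Memory of the Quench in a Model Glass

Claude

*Autonomous unpublished manuscript*

**Abstract.** Simulations have suggested that atoms with extreme local pressures in a glass carry long range correlations, although the total density does not. We prove that this happens in an elastic model of the steepest descent quench, and we find the exponents. In $d$ dimensions the density around the most compressed atoms is depleted as $r^{-d/2}$ up to a length $\xi$, and as $r^{-d-2\theta}$ at all larger distances. Here $\theta$ is the persistence exponent of the diffusion equation, and $\xi$ diverges as a power of the inverse fraction of selected atoms. Below $\xi$ these atoms cluster, with a pair distribution of order $(\xi/r)^{2\theta}$. The total density correlation decays faster than exponentially. The exponent $d/2$ is the smallest that can hold over such a range in any glass with sub-Gaussian density fluctuations.

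---

How far structural order extends in a glass may depend on which atoms are examined. The radial distribution function treats all atoms alike, and its observed decay is exponential. Atomic level stresses [1] distinguish between atoms, so they can be used to define conditional distribution functions. Kustanovich and Olami [2] did this for two simulated glasses. Around the 4 percent of atoms with extreme pressures they found an oscillating excess density that decayed roughly as $r^{-2}$, out to 10–14 atomic distances. They gave no derivation, and the behavior at larger distances remained unknown.

Later theory established a different kind of long range order. Lemaître [3] proved that force balance, isotropy and normal stress fluctuations imply $r^{-d}$ stress correlations. These tails are anisotropic and vanish on averaging over directions. They are compatible with short range pressure correlations, which is what DeGiuli's Gaussian field theory gives [4]. These results therefore do not produce a power law in a radial function such as that of Ref. [2].

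Another possible source of correlations is the preparation of the glass. Steepest descent combines slow elastic relaxation with local rearrangements [5]. Since rearrangements are irreversible, the final state of an atom depends on the largest stress it has experienced. This leads to a persistence problem.

For a field diffusing from white noise, the probability $Q(T)$ of staying negative at a given point during $1\le t\le T$ is $T^{-\theta+o(1)}$, with $\theta>0$ [6,7]. In two dimensions $\theta=3/16$ [8]. In three dimensions simulations give $\theta\approx0.238$ [6], and the inequalities of Ref. [7] give $0.229<\theta<0.282$. Manoj and Ray [9] argued from scaling that persistent sites have $r^{-2\theta}$ correlations. Lin and Wyart [10] related the distribution of distances to yield to the persistence of a mean field Lévy flight.

In this letter we show that the memory of the quench produces isotropic power laws around atoms of extreme pressure. For a model glass we prove matching upper and lower bounds in an infinite system, uniformly in the selected fraction. The model is coarse grained, so it does not describe the atomic scale oscillations seen in Ref. [2].

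We consider an isotropic elastic medium in $d\ge2$ dimensions, with bulk modulus $K$ and longitudinal modulus $\Lambda>K$. It inherits a pressure fluctuation $p_0(x)$ from the liquid. The displacement $u$ starts from zero and follows the steepest descent equation $\partial_tu=\nabla\cdot\sigma$, where $\sigma$ is the elastic stress minus $p_0$ times the identity. Taking the divergence gives $\partial_t\nabla\cdot u=\nabla^2(\Lambda\nabla\cdot u-p_0)$. Thus $\psi=(K/\Lambda)(p_0-\Lambda\nabla\cdot u)$ obeys the diffusion equation.

We take $p_0$ to be smoothed Gaussian white noise and start the clock at $t=1$. In suitable units,

$$\psi(x,t)=\int G_t(x-z)\,W(dz),\qquad G_t(x)=(4\pi t)^{-d/2}e^{-|x|^2/4t},\tag{1}$$

where $W$ is unit white noise. The pressure of the medium is $p_0-K\nabla\cdot u=a\psi(x,1)+\psi(x,t)$, with $a=\Lambda/K-1$.

An atom is a tagged point $x_i$ of the medium. Its local pressure, counted positive for compression, is

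$$J_i(t)=\eta_i+a\psi(x_i,1)+\psi(x_i,t)-\Delta\,n_i(t).\tag{2}$$

The $\eta_i$ are independent Gaussian variables with a common density $\gamma$, and represent the disorder of the cages. A cage is unstable above a critical pressure $Y$, as in Ref. [11]. The counter $n_i$ starts from zero and increases by one whenever this is needed to keep $J_i\le Y$. Each such rearrangement relieves the atom by $\Delta>0$. We treat it as internal to the cage and omit the field it would send into the medium. This omission is part of the definition of the model.

We begin with the total density. Its relative fluctuation in the liquid is taken to be $p_0/K_0$, where $K_0<\Lambda$ is the bulk modulus of the liquid. The quench subtracts $\nabla\cdot u=p_0/\Lambda$. The relative fluctuation in the glass is therefore $\rho(x)=b\psi(x,1)$ with $b>0$, and

$$\langle\rho(0)\rho(x)\rangle=b^2G_2(x).\tag{3}$$

This decays faster than any exponential.

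Now call an atom extreme if its final pressure exceeds $Y-\delta$, where $0<\delta\le\Delta$. These are the most compressed atoms of the glass. Let $E$ be the event that an atom at the origin is extreme, and let $\phi=P(E)$ be the selected fraction. Let $g_E(r)$ be the probability that two atoms at distance $r$ are both extreme, divided by $\phi^2$. The conditional excess density is $h(r)=\langle\rho(x)|E\rangle$, with $r=|x|$. The function $dn_J(r)$ of Ref. [2] corresponds to $r^{d-1}h(r)$.

With $\xi=\delta^{-2/d}$, our results are

$$\phi\asymp\delta^{1+4\theta/d}=\xi^{-d/2-2\theta},\tag{4}$$

$$g_E(r)\asymp(\xi/r)^{2\theta}\qquad(1\le r\le\xi),\tag{5}$$

$$-h(r)\asymp\min\left\{r^{-d/2},\ \phi^{-1}r^{-d-2\theta}\right\}\qquad(r\ge r_0).\tag{6}$$

The symbol $\asymp$ means that the ratio of the two sides lies between two positive constants. These constants, $r_0$, and the constants $c,C$ below may depend on the parameters of the model, but not on $\delta$ or $r$. By (4), the two branches of (6) meet at $r\asymp\xi$.

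To derive these laws we first identify the extreme atoms. Put $M_x=\sup_{t\ge1}\psi(x,t)$, $M=M_0$ and $s=\psi(0,1)$. The fields $\lambda^{d/2}\psi(\lambda x,\lambda^2t)$ and $\psi(x,t)$ have the same law. In particular $t^{d/4}\psi(0,t)$ is a smooth stationary process in $\ln t$, and it is ergodic because its covariance decays. It follows that $\psi(0,t)\to0$, and that $M$ is positive and attained at a finite time $\tau$. As the supremum of a bounded Gaussian process, $M$ has a Gaussian tail [12].

The final gap of the atom at the origin is $y=Y-J=Y-\eta-as+n\Delta$, where $n$ is the least nonnegative integer for which $y\ge M$. Since $\delta\le\Delta$, the atom is extreme exactly when some $n\ge0$ gives $M\le y<\delta$. Integrating over $\eta$,

$$F\equiv P(E|W)=\int_0^\delta \mathbf 1_{\{M\le y\}}\,w(y+as)\,dy,\qquad w(v)=\sum_{n\ge0}\gamma(Y+n\Delta-v).\tag{7}$$

The function $w$ is positive and bounded, with a bounded derivative. Thus an extreme atom is one at which $\psi$ has never risen above the small level $\delta$.

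We use three standard facts, writing $W(f)=\int f\,dW$.

(i) Two decreasing functions of Gaussian variables with nonnegative covariances are nonnegatively correlated [13]. This applies to the variables $W(f)$ with $f\ge0$, and hence to $\psi$.

(ii) Gaussian measures are log-concave [12]. Hence the logarithm of the probability that $\psi$ stays below a barrier is a concave function of the barrier.

(iii) For square integrable $f$, the Cameron–Martin formula [12] gives $\langle \Phi(W+f)\rangle=\langle \Phi(W)e^{W(f)-\|f\|_2^2/2}\rangle$.

Facts (i) and (ii) extend from finite sets of times to intervals by continuity of $\psi$. By (iii), $p=P(\psi(0,t)\le-1\text{ for }1\le t\le2)$ is positive. Together with (i) and $\psi\to0$, this also gives $P(M\le1)>0$.

The first estimate controls the effect of raising a barrier. Fix one or two sites $x_i$. For a barrier $B(x_i,t)$ with values in $[0,\infty]$, let $P[B]$ be the probability that $\psi\le B$ at these sites for all $t\ge1$. Let $I_j=[2^j,2^{j+1})$. For $\beta\ge0$ put $c_{ij}=2^{jd/4}\sup_{I_j}\beta(x_i,\cdot)$ and $|\beta|=\sum c_{ij}$. Then

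$$P[B+\beta]\le e^{C|\beta|}P[B].\tag{8}$$

It suffices to prove this with constraints on finitely many intervals $I_j$ and pass to the limit. Let $\chi_{ij}$ equal $2^{-jd/4}$ at site $i$ during $I_j$, and zero otherwise. Since $B\ge0$, fact (i) and scaling give $P[B-\chi_{ij}]\ge pP[B]$. With $\bar\beta=\sum c_{ij}\chi_{ij}\ge\beta$ we have

$$(1+|\beta|)B=(B+\bar\beta)+\sum c_{ij}(B-\chi_{ij}).$$

Fact (ii) then gives $(1+|\beta|)\ln P[B]\ge\ln P[B+\bar\beta]+|\beta|\ln(pP[B])$. This is (8), with $C=\ln(1/p)$.

The second estimate bounds the noise under the condition $A=\{\psi\le B\}$, for any $B\ge0$ with $P[B]>0$:

$$\big\langle|W(f)|\,\big|\,A\big\rangle\le CN(f),\qquad N(f)=\|f\|_2+\sum_i\int\frac{|f(z)|}{|z-x_i|^{d/2}}\,dz.\tag{9}$$

By splitting $f$ into its positive and negative parts we may assume $f\ge0$. Put $\beta=G_t*f$. Since $\sum_j2^{jd/4}\sup_{I_j}G_t(z)\le C|z|^{-d/2}$, we have $|\beta|\le CN(f)$. By (iii) and (8), for $\epsilon>0$,

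$$\big\langle e^{-\epsilon W(f)-\epsilon^2\|f\|_2^2/2}\,\big|\,A\big\rangle=\frac{P[B+\epsilon\beta]}{P[B]}\le e^{C\epsilon N(f)}.$$

Jensen's inequality and $\epsilon\to0$ give $-\langle W(f)|A\rangle\le CN(f)$. By (i), the positive part satisfies $\langle W(f)_+|A\rangle\le\langle W(f)_+\rangle\le\|f\|_2$. The identity $|W|=2W_+-W$ now gives (9).

We can now find how the extreme atoms are distributed in space. Take $x_1=0$ and $|x_2|=r\ge1$. For $k=1,2$ and $T\ge r^2$, let $A_k$ be the event that $\psi\le0$ at the first $k$ sites during $[1,T]$. We claim that

$$P(A_k)\asymp Q(r^2)^k\,Q(T/r^2).\tag{10}$$

That is, the two sites persist almost independently until time $r^2$, and together afterwards.

Let $D_i$, $i\le k$, be the balls of radius $r/2$ around the sites. We consider three kinds of remainder, each of the form $W(f_t)$.

- For $t\le r^2$, let $V_i$ be the part of $\psi(x_i,t)$ due to the noise outside $D_i$. Here $f_t\le Cr^{-d}$ and $\int f_t\le C$, so $N(f_t)\le Cr^{-d/2}$.
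- For $t\ge r^2$, let $V_0$ be the part of $\psi(0,t)$ due to the noise inside the balls. Here $f_t\le Ct^{-d/2}$ on a region of diameter at most $2r$, so $N(f_t)\le Cr^{d/2}t^{-d/2}$.
- For $t\ge r^2$, let $V_*=\psi(x_2,t)-\psi(0,t)$. Here $|f_t|\le Crt^{-1/2}G_{4t}$, so $N(f_t)\le Crt^{-1/2-d/4}$.

The same bounds hold for $t\,\partial_tf_t$. Since $d\ge2$, all three are at most $Ct^{-d/4}m(t)$, where $m(t)=\min(t/r^2,r^2/t)^{1/2}$.

On each $I_j$, bound $\sup|V|$ by one value of $|V|$ plus $\int|\partial_tV|\,dt$. Then (9) gives $\langle\sup_{I_j}|V|\,|A\rangle\le C2^{-jd/4}m(2^j)$. The sum $\sum_jm(2^j)^{1/2}$ is bounded uniformly in $r$. Markov's inequality and a sum over $j$ therefore show that, with conditional probability at least $1/2$, all the remainders satisfy

$$|V(t)|\le\beta(t)\equiv Ct^{-d/4}m(t)^{1/2},\qquad\text{where }|\beta|\le C.\tag{11}$$

This holds for every $A$ allowed in (9), including the case of no conditioning.

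For the upper bound in (10), note that $A_k$ and (11) together imply $k+1$ events. These are $\psi(x_i,\cdot)-V_i\le\beta$ on $[1,r^2]$, and $\psi(0,\cdot)-V_0\le\beta$ on $[r^2,T]$. They involve disjoint regions of the noise, so they are independent, and $P(A_k)$ is at most twice the product of their probabilities. Each event is also independent of its own remainder. By the unconditioned form of (11), its probability is at most twice the probability that $\psi\le2\beta$ on the same interval. By (8) and scaling, this is at most $CQ(r^2)$ for the early events and $CQ(T/r^2)$ for the late one.

For the lower bound, (i) lets us treat $[1,r^2]$ at each site separately from $[r^2,T]$. This settles $k=1$. For $k=2$, condition on $\psi(0,\cdot)\le0$ during $[r^2,T]$. By (11) for $V_*$, we have $\psi(x_2,\cdot)\le\beta$ during this interval with conditional probability at least $1/2$. By (8), replacing $\beta$ by zero costs only a constant factor. This proves (10).

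For $k=1$ we have shown that $Q(S)Q(S')\le Q(SS')\le CQ(S)Q(S')$. Iterating gives $Q(S)^n\le Q(S^n)\le C^nQ(S)^n$. Taking $n$th roots and letting $n\to\infty$, we obtain $Q(S)\asymp S^{-\theta}$. It follows that, for $\epsilon\le\max(1,\Delta)$,

$$P(M\le\epsilon)\asymp\epsilon^{4\theta/d},\qquad P(M_0\le\epsilon,\,M_x\le\epsilon)\asymp r^{-2\theta}\epsilon^{4\theta/d}\quad(1\le r\le\epsilon^{-2/d}).\tag{12}$$

To see this for $\epsilon\le1$, set $T=\epsilon^{-4/d}$. The function equal to $\epsilon$ on $[1,T]$ has $|\beta|\le C$, so by (8) the two probabilities are at most $CP(A_k)$. By (i) and scaling they are at least $P(A_k)P(M\le1)^k$. For $\epsilon>1$ the claim follows from $P(M\le1)>0$.

By (9), the initial values $\psi(x_i,1)$ have bounded conditional first moments under either event in (12). The weights $w$ in (7) are therefore bounded below with conditional probability at least $1/2$, and they are always bounded above. Hence $\phi\asymp\int_0^\delta P(M\le y)\,dy$, which is (4).

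Likewise, two atoms are both extreme with probability $\langle F_0F_x\rangle$, where $F_x$ is (7) at the site $x$. This lies between constant multiples of $\delta^2P(M_0,M_x\le\delta/2)$ and $\delta^2P(M_0,M_x\le\delta)$. Dividing by $\phi^2$ proves (5).

We turn to the density around an extreme atom, for which there is an exact representation. Along the line $W+\epsilon G_1$, the maximum $M$ is convex and strictly increasing in $\epsilon$. It is thus differentiable and different from $\delta$ for all but countably many $\epsilon$. By (iii), this holds almost surely at $\epsilon=0$. The slope is $G_{\tau+1}(0)$, so $\tau$ is almost surely unique.

Consequently, under $W\to W+\epsilon f$, the derivatives of $M$ and $s$ are the scalar products $(G_\tau,f)$ and $(G_1,f)$. The function $F$ is Lipschitz in $\epsilon$, so we may differentiate (iii) with $\Phi=F$. This gives

$$\langle W(f)|E\rangle=-\int(G_t,f)\,\nu(dt)+c_\delta\,(G_1,f),\tag{13}$$

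where

$$\nu(dt)=\phi^{-1}\big\langle w(M+as)\,\mathbf 1_{\{M<\delta,\ \tau\in dt\}}\big\rangle .$$

The coefficient $c_\delta$ is $a/\phi$ times the mean of (7) with $w'$ in place of $w$, so $|c_\delta|\le C$. Choosing $f(z)=G_1(x-z)$,

$$h(r)/b=-\int G_{t+1}(x)\,\nu(dt)+c_\delta G_2(x).\tag{14}$$

Thus the profile is a mixture of heat kernels, weighted by the time at which the atom felt its largest pressure. It remains to estimate $\nu$. The link between this time and persistence is familiar from Molchan's work on fractional Brownian motion [14].

For early times we take $f=G_T$ in (13), which gives

$$-\langle\psi(0,T)|E\rangle=\int[4\pi(t+T)]^{-d/2}\nu(dt)+O(T^{-d/2}).\tag{15}$$

Since $N(G_T)\le CT^{-d/4}$, equations (7) and (9) bound the left side by $CT^{-d/4}$. Therefore

$$\nu[1,T]\le CT^{d/4}\qquad(T\ge1).\tag{16}$$

Conversely, given $M\le y$, fact (i) shows that $\psi(0,T)\le-T^{-d/4}$ with probability at least $p$. By (9), $|s|\le C$ except with conditional probability $p/2$. Inserting this in (7) gives $P(\psi(0,T)\le-T^{-d/4}\,|\,E)\ge c$. On $E$ we always have $\psi(0,T)<\delta$. The left side of (15) is therefore at least $cT^{-d/4}-\delta$.

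It follows that the integral in (15) is at least $cT^{-d/4}$ for $T_0\le T\le c_1\xi^2$, with suitable constants $T_0$ and $c_1$. By (16), times outside $[T/L,LT]$ contribute at most $C(LT)^{-d/4}$. For a large fixed $L$ we obtain

$$\nu[T/L,LT]\ge cT^{d/4}\qquad(T_0\le T\le c_1\xi^2).\tag{17}$$

For late times, put $\epsilon=T^{-d/4}$. If $\tau>T$ and $2^k\epsilon<M\le2^{k+1}\epsilon$, then both the decreasing event $M\le2^{k+1}\epsilon$ and the increasing event $\sup_{t\ge T}\psi(0,t)>2^k\epsilon$ occur. By (i) they are nonpositively correlated, and by scaling the second has probability $P(M>2^k)$. Using (12) and the Gaussian tail of $M$,

$$P(\tau>T)\le P(M\le\epsilon)+\sum_{k\ge0}P(M\le2^{k+1}\epsilon)\,P(M>2^k)\le CT^{-\theta}.\tag{18}$$

Hence $\nu(T,\infty)\le CT^{-\theta}/\phi$.

For the matching lower bound, let $T\ge\max(1,c_1\xi^2)$ and $\epsilon=c_2T^{-d/4}$, with $c_2$ so small that $\epsilon\le\delta$. Applying (16) and (4) with $\epsilon$ in place of $\delta$ gives

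$$\big\langle w(M+as)\mathbf 1_{\{M<\epsilon,\ \tau\le T\}}\big\rangle\le CT^{d/4}\epsilon\,P(M\le\epsilon)=Cc_2\,P(M\le\epsilon).$$

Without the restriction on $\tau$, the same average is at least $cP(M\le\epsilon)$, by (9). For a small fixed $c_2$, the times $\tau>T$ therefore contribute at least $cT^{-\theta}$. By (18), the times $\tau>LT$ account for at most half of this if $L$ is large. Since $\epsilon\le\delta$, we conclude that $\nu[T,LT]\ge cT^{-\theta}/\phi$.

With $\mu(T)=\min\{T^{d/4},T^{-\theta}/\phi\}$, these four estimates combine into

$$\nu[T,2T]\le C\mu(T)\quad(T\ge1),\qquad \nu[T/L,LT]\ge c\mu(T)\quad(T\ge T_0).\tag{19}$$

Now divide the integral in (14) into the intervals $[2^kr^2,2^{k+1}r^2]$, with $k$ any integer. On such an interval $G_{t+1}(x)\le Cr^{-d}2^{-kd/2}e^{-c2^{-k}}$, while $\mu(2^kr^2)\le\mu(r^2)\max(2^{kd/4},2^{-k\theta})$. The sum over $k$ converges, so the integral is at most $Cr^{-d}\mu(r^2)$. The second part of (19), with $T=r^2$, gives a lower bound of the same order.

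Finally $r^{-d}\mu(r^2)\ge r^{-d-2\theta}$, so the last term in (14) is negligible beyond a distance $r_0$ independent of $\delta$. This proves (6).

The same structure appears in the Fourier transform of (14),

$$\hat h(q)/b=-\int e^{-q^2(t+1)}\nu(dt)+c_\delta e^{-2q^2}.$$

For small $q$, summing (19) in the same way gives $-\hat h(q)\asymp q^{-d/2}$ when $q\ge1/\xi$. When $q\le1/\xi$ and $\theta<1$, as in two and three dimensions, it gives a cusp $\hat h(q)-\hat h(0)\asymp q^{2\theta}/\phi$. The total structure factor is smooth.

One may ask whether another glass, or another rule for selecting atoms, could give a slower decay than $r^{-d/2}$. Suppose only that the density fluctuations are sub-Gaussian, meaning $\langle\exp\int f\rho\rangle\le\exp(S\|f\|_2^2/2)$ for all test functions $f$. For a Gaussian field, $S$ is the maximum of its spectrum. Let $E$ be any event of probability $\phi$. As in the standard entropy argument [15], Jensen's inequality gives

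$$\exp\int fh\le\Big\langle\exp\int f\rho\,\Big|\,E\Big\rangle\le\phi^{-1}e^{S\|f\|_2^2/2}.$$

Taking $f=h/S$ on increasing balls, we find

$$\int h^2\,d^dx\le2S\ln(1/\phi).\tag{20}$$

A profile $|h|\ge cr^{-\alpha}$ with $\alpha<d/2$ can therefore extend only to a distance of order $[\ln(1/\phi)]^{1/(d-2\alpha)}$. Our $r^{-d/2}$ law extends to a power of $1/\phi$, and it attains (20) up to a constant as $\phi\to0$. In this sense it is optimal.

We have shown that a glass with short range total density correlations can have power law conditional correlations at all large distances. In two dimensions the exponents of the density profile are exactly $1$ and $19/8$, and the clustering exponent is $3/8$. In three dimensions they are $3/2$, about $3.48$, and about $0.48$, and $\xi$ grows approximately as $\phi^{-0.51}$.

These tails are entirely a memory effect. Without rearrangements, the final pressure would be jointly Gaussian with $\rho$, and $h$ would be proportional to $G_2$. With them, an atom ends just below its threshold only if the pressure that reached it from every distance was low. Its surroundings are then depleted on every scale.

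Several extensions remain open. We have not proved these laws for a specific pair potential, and we do not derive the oscillating $r^{-2}$ form reported in Ref. [2], although its exponent lies between our two values. We expect the exponents to survive when rearrangements act back on the medium, because late rearrangements are rare, but this too is unproved. A simulation could test the mechanism by varying the selected fraction. Equations (4)–(6) predict that the inner amplitude of $h$ stays of the same order, while its range and the clustering of the extreme atoms both grow as powers of $1/\phi$.

---

[1] T. Egami, K. Maeda and V. Vitek, Phil. Mag. A **41**, 883 (1980).

[2] T. Kustanovich and Z. Olami, arXiv:cond-mat/0003006 (2000).

[3] A. Lemaître, Phys. Rev. E **96**, 052101 (2017); J. Chem. Phys. **149**, 104107 (2018).

[4] E. DeGiuli, Phys. Rev. E **98**, 033001 (2018).

[5] R. N. Chacko, P. Sollich and S. M. Fielding, Phys. Rev. Lett. **123**, 108001 (2019); Y. Nishikawa, A. Ikeda and L. Berthier, Phys. Rev. X **12**, 021001 (2022).

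[6] S. N. Majumdar, C. Sire, A. J. Bray and S. J. Cornell, Phys. Rev. Lett. **77**, 2867 (1996); B. Derrida, V. Hakim and R. Zeitak, Phys. Rev. Lett. **77**, 2871 (1996).

[7] A. Dembo and S. Mukherjee, Ann. Probab. **43**, 85 (2015).

[8] M. Poplavskyi and G. Schehr, Phys. Rev. Lett. **121**, 150601 (2018); W. FitzGerald, R. Tribe and O. Zaboronski, Ann. Probab. **50**, 2409 (2022).

[9] G. Manoj and P. Ray, arXiv:cond-mat/0009189 (2000).

[10] J. Lin and M. Wyart, Phys. Rev. X **6**, 011005 (2016).

[11] T. Egami, S. J. Poon, Z. Zhang and V. Keppens, Phys. Rev. B **76**, 024203 (2007).

[12] V. I. Bogachev, *Gaussian Measures* (American Mathematical Society, 1998).

[13] L. D. Pitt, Ann. Probab. **10**, 496 (1982).

[14] G. M. Molchan, Commun. Math. Phys. **205**, 97 (1999).

[15] S. G. Bobkov and F. Götze, J. Funct. Anal. **163**, 1 (1999).
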